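\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NR}{\mathcal{N}_{\R}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[The real $C^*$-algebras of graphs with involution]{Range theorems for the real $C^*$-algebras\\ of graphs with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which real Kirchberg algebras come from directed graphs with an involution. A real Kirchberg algebra $A$ is stably isomorphic to such a graph algebra if and only if the two groups $KO_5(A)$ and $KO_7(A)$ are free. We also characterise the unital algebras which are graph algebras, and those which come from finite graphs. This solves the rank-one case of a problem of Boersema, Browne and Gillaspy.
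\end{abstract}

\maketitle

The Kirchberg algebras which come from directed graphs are well understood. Szyma\'nski proved that a stable Kirchberg algebra satisfying the universal coefficient theorem is a graph algebra exactly when its $K_1$-group is free \cite{Sz}. The unital ones are also characterised by their $K$-theory (see \cite{Ro} for finite graphs and \cite{EKTW} in general).

There is a parallel theory over the real numbers. By a \emph{real Kirchberg algebra} we mean a real $C^*$-algebra $A$ whose complexification $A_\C$ is separable, nuclear, simple, purely infinite and in the bootstrap class. These algebras are classified by united $K$-theory \cite{BRS}, and the range of that invariant is known \cite{B06}. Boersema attached a real $C^*$-algebra to each directed graph \cite{B14}, and more generally a real form $C^*_\R(E,\gamma)$ of $C^*(E)$ to each graph $E$ with an involution $\gamma$ \cite{B17}. He computed its $K$-theory by a long exact sequence, and deduced that $KO_7$ is always torsion-free. This rules out the exotic real forms of the Cuntz algebras.

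The construction was extended to graphs of higher rank in \cite{BG}. Boersema, Browne and Gillaspy then asked for a $K$-theoretic characterisation of the real Kirchberg algebras which arise in this way \cite[Introduction]{BBG}. For directed graphs, which are the graphs of rank one, they decided the question for the eight suspensions of $\R$: the algebra $S^i\R$ is $KK$-equivalent to a graph algebra if and only if $i\equiv-2,-1,0$ or $1 \pmod 8$. Here we solve the problem for directed graphs completely. We do not consider graphs of rank two or more.

When the groups $KO_n(A)$ are finitely generated, we write
\[
\chi_0(A):=\rank KO_0(A)-\rank KO_1(A),\qquad
\chi_2(A):=\rank KO_2(A)-\rank KO_3(A).
\]

\begin{theorem*}
Let $A$ be a real Kirchberg algebra.
\begin{enumerate}
\item $A$ is stably isomorphic to some $C^*_\R(E,\gamma)$ if and only if $KO_5(A)$ and $KO_7(A)$ are free abelian groups.
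\item If $A$ is unital, then $A$ is isomorphic to some $C^*_\R(E,\gamma)$ if and only if $KO_5(A)$ and $KO_7(A)$ are free, $K_*(A_\C)$ is finitely generated, and $\chi_0(A)\geq\chi_2(A)\geq0$.
\item In \textnormal{(2)}, the graph can be taken finite if and only if $\chi_0(A)=\chi_2(A)=0$.
\end{enumerate}
\end{theorem*}

The necessity of the two freeness conditions is essentially contained in Boersema's exact sequence. The main point is that there is no other obstruction, although the classifying invariant consists of many groups and operations. We prove this by showing that the two conditions allow us to present $A$ by a single integer matrix which commutes with an involution. The graph can be written down from this matrix. Equivariant matrices were used in a similar way by Spielberg to construct automorphisms of complex Kirchberg algebras \cite{Sp}.

The conditions in (2) and (3) cannot be read from the complexification. For example, there is a real form of a simple Cuntz--Krieger algebra which is stably a graph algebra, but is not isomorphic to one (Example~\ref{ex:unital}).

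\smallskip
In \S\ref{sec:basic} we fix notation, recall what we need about real $K$-theory, and describe how to pass between graphs and equivariant matrices. In \S\ref{sec:stable} we prove part (1) of the theorem. At the same time we identify the algebras which come from trivial involutions and from involutions without fixed vertices (Theorem~\ref{thm:stable}). Parts (2) and (3) are proved in \S\ref{sec:unital}. In the last section we show that the algebra determines the matrix up to a natural equivalence, and thereby classify the algebras in terms of their graphs.

\section{Graphs with involution and the basic constructions}\label{sec:basic}

A graph $E=(E^0,E^1,r,s)$ has countably many vertices and edges. A vertex is \emph{regular} if it emits a finite nonzero number of edges, and $E^0_\reg$ is the set of regular vertices. The Toeplitz algebra $\mathcal{T}(E)$ is the universal complex $C^*$-algebra generated by mutually orthogonal projections $p_v$ and partial isometries $s_e$ with mutually orthogonal ranges, subject to $s_e^*s_e=p_{r(e)}$ and $s_es_e^*\leq p_{s(e)}$. The graph algebra $C^*(E)$ is its quotient by the ideal $J(E)$ generated by the projections
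\[
q_v:=p_v-\sum_{s(e)=v}s_es_e^*\qquad (v\in E^0_\reg).
\]

An \emph{involution} of $E$ is a graph automorphism $\gamma$ with $\gamma^2=1$. It induces conjugate-linear $*$-automorphisms of $\mathcal{T}(E)$, $J(E)$ and $C^*(E)$ such that $p_v\mapsto p_{\gamma v}$ and $s_e\mapsto s_{\gamma e}$. The fixed-point algebras are real forms of these three algebras, and we denote them by $\mathcal{T}_\R$, $J_\R$ and $C^*_\R(E,\gamma)$. This agrees with the definition in \cite{BG,BBG}, except that edges point the other way there.

For a real $C^*$-algebra $A$ we write $KO_n(A)$ for its $K$-groups, which have period $8$, and put $KU_n(A):=K_n(A_\C)$. We use the following operations:
\begin{itemize}
\item complexification $c:KO_n\to KU_n$ and realification $r:KU_n\to KO_n$;
\item conjugation $\psi:KU_n\to KU_n$ and the Bott isomorphism $\beta:KU_n\to KU_{n+2}$;
\item multiplication $\eta:KO_n\to KO_{n+1}$ by the generator of $KO_1(\R)$.
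\end{itemize}
They satisfy
\[
2\eta=0,\quad \eta^3=0,\quad rc=2,\quad cr=1+\psi,\quad \psi c=c,\quad \psi\beta=-\beta\psi,
\]
and there is a natural exact sequence
\begin{equation}\label{eq:eta}
\cdots\to KO_{n-1}(A)\xrightarrow{\eta}KO_n(A)\xrightarrow{c}KU_n(A)\xrightarrow{r\beta^{-1}}KO_{n-2}(A)\xrightarrow{\eta}\cdots
\end{equation}
(see \cite{B02} or \cite[\S2.2]{BBG}).

Let $\NR$ be the class of separable real $C^*$-algebras whose complexifications are in the bootstrap class. All our $KK$-groups are real. The real Kasparov category is triangulated, and semisplit extensions give exact triangles \cite{MN}. We write an exact triangle as $B\to P\to A$. It induces long exact sequences
\[
\cdots\to KO_n(B)\to KO_n(P)\to KO_n(A)\to KO_{n-1}(B)\to\cdots,
\]
and likewise for $KU$. Every $KK$-class between algebras in $\NR$ is represented, after a suspension, by a semisplit extension \cite{Kas}. It therefore lies in an exact triangle whose terms are all in $\NR$.

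We need two theorems about united $K$-theory $K^{CRT}$. This invariant consists of $KO_*$, $KU_*$ and self-conjugate $K$-theory, together with the operations between them \cite{Bou,B02}.

\begin{itemize}
\item[(UCT)] \cite[Theorem~1.1]{B04} For $A,B\in\NR$, the natural map from $KK(A,B)$ to the degree-zero homomorphisms $K^{CRT}(A)\to K^{CRT}(B)$ is surjective. Its kernel is a homogeneous component of $\operatorname{Ext}_{CRT}(K^{CRT}(A),K^{CRT}(B))$.
\item[(CL)] \cite[Theorem~10.2]{BRS} Two real Kirchberg algebras are stably isomorphic if and only if they have isomorphic united $K$-theory. Two unital ones are isomorphic if and only if there is such an isomorphism which preserves the class of the identity in $KO_0$.
\end{itemize}

\begin{lemma}\label{lem:detect}
If $A,B\in\NR$ and $\phi\in KK(A,B)$ induces an isomorphism on $KU_*$, then $\phi$ is a $KK$-equivalence.
\end{lemma}

\begin{proof}
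The third term $D$ of a triangle containing $\phi$ has $KU_*(D)=0$. By \eqref{eq:eta}, $\eta$ is bijective on $KO_*(D)$. Since $\eta^3=0$, we get $KO_*(D)=0$. Self-conjugate $K$-theory lies in a long exact sequence whose other terms are $KU$-groups, so it vanishes too. Now (UCT) gives $KK(D,D)=0$, and hence $\phi$ is invertible.
\end{proof}

By an \emph{involutive set} we mean a countable set $X$ with an involution, which we always call $\gamma$. We write $\Z[X]$ for the free abelian group on $X$, and define
\[
P(X):=\{f\in c_0(X,\C): f(\gamma x)=\overline{f(x)}\text{ for all }x\in X\}.
\]
This real $C^*$-algebra is the direct sum of one copy of $\R$ for each fixed point and one copy of $\C$ for each two-point orbit. In degrees $0,\dots,7$ we have
\begin{equation}\label{eq:table}
KO_*(\R)=(\Z,\Z_2,\Z_2,0,\Z,0,0,0),\qquad KO_*(\C)=(\Z,0,\Z,0,\Z,0,\Z,0).
\end{equation}
In particular, $KO_5(P(X))=KO_7(P(X))=0$, while $KO_4(P(X))$ and $KO_6(P(X))$ are free. We also have $KU_1(P(X))=0$ and $KU_0(P(X))=\Z[X]$, with $\psi=\gamma$. The map $c$ identifies $KO_0(P(X))$ with the subgroup $\Z[X]^\gamma$ of fixed elements.

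\begin{lemma}\label{lem:free}
Let $B\in\NR$. Choose $b_x\in KO_0(B)$ for each fixed point $x\in X$, and $b_x\in KU_0(B)$ for one point $x$ in each two-point orbit. Then there is exactly one class in $KK(P(X),B)$ which sends each of these $x$ to $b_x$. In particular, $KU_0$ identifies $KK(P(Y),P(X))$ with the group of equivariant homomorphisms $\Z[Y]\to\Z[X]$.
\end{lemma}

\begin{proof}
The modules $K^{CRT}(\R)$ and $K^{CRT}(\C)$ are free on one real and one complex generator of degree $0$, respectively (\cite[\S2.4]{Bou}, \cite[\S2.1]{B02}). Hence $K^{CRT}(P(X))$ is free on the chosen points, and the first assertion follows from (UCT). For the second, note that an equivariant homomorphism is determined by its values at the chosen points of $Y$. These values are arbitrary, except that fixed points must go into $\Z[X]^\gamma=KO_0(P(X))$.
\end{proof}

\begin{definition}
A \emph{presentation} of $A\in\NR$ is an exact triangle
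\[
P(Y)\xrightarrow{\partial}P(X)\xrightarrow{\pi}A.
\]
We identify $\partial$ with the corresponding equivariant homomorphism $\Z[Y]\to\Z[X]$, and say that $\partial$ \emph{presents} $A$.
\end{definition}

Every equivariant $\partial$ presents some algebra in $\NR$. In any presentation we have $KU_0(A)=\coker\partial$ and $KU_1(A)=\ker\partial$. The map $\pi$ is also surjective on $KO_0$, because $KO_7(P(Y))=0$.

\begin{lemma}\label{lem:quasi}
Suppose that $\partial':\Z[Y']\to\Z[X']$ presents $A'$ and $\partial:\Z[Y]\to\Z[X]$ presents $A$. Let $\sigma:\Z[Y']\to\Z[Y]$ and $\rho:\Z[X']\to\Z[X]$ be equivariant maps with $\rho\partial'=\partial\sigma$. If they induce isomorphisms $\ker\partial'\to\ker\partial$ and $\coker\partial'\to\coker\partial$, then there is a $KK$-equivalence $\phi:A'\to A$ with $\phi\pi'=\pi\rho$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, the identity $\rho\partial'=\partial\sigma$ holds in $KK$. So $(\sigma,\rho)$ extends to a morphism of triangles $(\sigma,\rho,\phi)$. By hypothesis $\phi$ is an isomorphism on $KU_*$, and Lemma~\ref{lem:detect} applies.
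\end{proof}

The next result is a version in $KK$-theory of the exact sequence of \cite{B17}. We include a proof because we need it for graphs with infinite emitters.

\begin{proposition}\label{prop:graph}
For every graph with involution, $C^*_\R(E,\gamma)$ is presented by
\[
\partial_E:\Z[E^0_\reg]\to\Z[E^0],\qquad \partial_E(v):=v-\sum_{s(e)=v}r(e).
\]
If $E^0$ is finite, then $\pi$ sends $\sum_{v\in E^0}v$ to the class of the identity.
\end{proposition}

\begin{proof}
The algebras $J(E)$, $\mathcal{T}(E)$ and $C^*(E)$ are nuclear and in the bootstrap class, and the homomorphism $c_0(E^0)\to\mathcal{T}(E)$ with $\delta_v\mapsto p_v$ is an isomorphism on $K$-theory \cite[\S\S7--8]{Kat}. The ideal $J(E)$ is a direct sum of algebras of compact operators, one for each regular vertex $v$. The matrix units of that summand are the elements $s_\mu q_vs_\nu^*$, where $\mu$ and $\nu$ are paths ending at $v$. So the homomorphism $c_0(E^0_\reg)\to J(E)$ with $\delta_v\mapsto q_v$ is also an isomorphism on $K$-theory.

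Both homomorphisms respect the real structures. By Lemma~\ref{lem:detect}, they restrict to $KK$-equivalences $P(E^0)\to\mathcal{T}_\R$ and $P(E^0_\reg)\to J_\R$. The extension
\[
0\to J_\R\to\mathcal{T}_\R\to C^*_\R(E,\gamma)\to0
\]
is semisplit because its complexification is \cite[Lemma~1.23]{B02}. It therefore gives a presentation. In $K_0(\mathcal{T}(E))$ we have $[q_v]=[p_v]-\sum_{s(e)=v}[p_{r(e)}]$, so the first map is $\partial_E$. The last assertion holds because $1=\sum_vp_v$.
\end{proof}

We now go in the other direction. The difficulty is that a matrix may have entries of both signs. We use the familiar device of doubling the vertices, so that each generator and its negative are both classes of vertices. All choices can be made equivariantly.

\begin{proposition}\label{prop:build}
Let $X$ be a nonempty involutive set, let $Y\subset X$ be invariant, and suppose that $\partial:\Z[Y]\to\Z[X]$ presents $A$. Then there is a strongly connected graph with involution $(E,\gamma)$ with the following properties.
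\begin{enumerate}
\item $C^*_\R(E,\gamma)$ is a real Kirchberg algebra, and it is $KK$-equivalent to $A$.
\item $E^0=X\times\{+,-\}$, and $\gamma$ acts on the first coordinate. If $\gamma$ is trivial on $X$, then it is trivial on $E$.
\item If $Y=X$, then every vertex is regular.
\end{enumerate}
Suppose in addition that $X$ is finite and $x_0\in X$ is fixed. Then, after adding one fixed regular vertex to $E$, we can arrange that the $KK$-equivalence takes $[1]$ to $\pi(x_0)\in KO_0(A)$.
\end{proposition}

\begin{proof}
Write $\partial y=\sum_xN(y,x)x$, and let $N^+$ and $N^-$ be the positive and negative parts of the matrix $N$. List the orbits in $X$ as $O_1,O_2,\dots$. For $x\in O_i$ and $x'\in O_j$, put $K(x,x'):=1$ if $|i-j|\leq1$, and $K(x,x'):=0$ otherwise.

We denote the vertices of $E$ by $x^+$ and $x^-$, and give them the following edges.
\begin{itemize}
\item Each $x^-$ emits two loops and one edge to $x^+$.
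\item For $y\in Y$, the vertex $y^+$ emits one loop. For each $x\in X$, it also emits $N^-(y,x)+K(y,x)$ further edges to $x^+$, and $N^+(y,x)+K(y,x)$ edges to $x^-$.
\item For $y\in X\setminus Y$, the vertex $y^+$ emits infinitely many edges to $x^+$ and to $x^-$ whenever $K(y,x)=1$.
\end{itemize}
The number of edges from $v$ to $w$ equals the number from $\gamma v$ to $\gamma w$. So we can number the edges in each bundle, and let $\gamma$ send the $i$th edge from $v$ to $w$ to the $i$th edge from $\gamma v$ to $\gamma w$. Properties (2) and (3) are clear.

The edges supplied by $K$ and the edges from $x^-$ to $x^+$ make $E$ strongly connected. Some vertex carries two loops, so every cycle has an exit. Hence $C^*(E)$ is simple and purely infinite \cite[\S2]{DT}, and $C^*_\R(E,\gamma)$ is a real Kirchberg algebra.

The regular vertices are the $x^-$ for $x\in X$ and the $y^+$ for $y\in Y$. Define equivariant surjections $\rho:\Z[E^0]\to\Z[X]$ and $\sigma:\Z[E^0_\reg]\to\Z[Y]$ by
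\[
\rho(x^\pm):=\pm x,\qquad \sigma(y^+):=y,\qquad \sigma(x^-):=0.
\]
We have
\[
\partial_E(x^-)=-(x^++x^-),\qquad
\rho\partial_E(y^+)=\sum_x\big(N^+(y,x)-N^-(y,x)\big)x=\partial y.
\]
Thus $\rho\partial_E=\partial\sigma$, and $\partial_E$ maps $\ker\sigma$ isomorphically onto $\ker\rho$. By the snake lemma, $\sigma$ and $\rho$ induce isomorphisms on kernels and cokernels. Now (1) follows from Proposition~\ref{prop:graph} and Lemma~\ref{lem:quasi}.

For the last assertion, subdivide the edge from $x_0^-$ to $x_0^+$ by a new fixed vertex $z$, and put $\rho(z):=x_0$ and $\sigma(z):=0$. The graph is still strongly connected, and now
\[
\partial_E(z)=z-x_0^+,\qquad \partial_E(x_0^-)=-(x_0^-+z).
\]
These two elements, together with the $x^++x^-$ for $x\neq x_0$, form a basis of $\ker\rho$. So the preceding argument still applies. Since $\rho(\sum_{v\in E^0}v)=x_0$, the resulting $KK$-equivalence takes $[1]$ to $\pi(x_0)$.
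\end{proof}

\section{A characterisation up to stable isomorphism}\label{sec:stable}

The following theorem contains part (1) of the theorem in the introduction.

\begin{theorem}\label{thm:stable}
Let $A\in\NR$. Then $A$ is $KK$-equivalent to $C^*_\R(E,\gamma)$
\begin{enumerate}
\item for some graph with involution if and only if $KO_5(A)$ and $KO_7(A)$ are free;
\item for some graph with the trivial involution if and only if $KO_5(A)$ is free and $KO_6(A)=KO_7(A)=0$;
\item for some graph with an involution which fixes no vertex if and only if $KO_n(A)$ is free for every odd $n$.
\end{enumerate}
In each case the graph can be chosen row-finite and strongly connected, with $C^*_\R(E,\gamma)$ a real Kirchberg algebra. If $A$ is a real Kirchberg algebra, then ``$KK$-equivalent'' can be replaced by ``stably isomorphic''.
\end{theorem}

By the results of \S\ref{sec:basic}, what we have to do is find a presentation of $A$. We shall map a suitable algebra $P(X)$ to $A$, and show that the third term of the resulting triangle is also of this form. The next lemma lets us recognise it. It is closely related to Bousfield's criterion for a $CRT$-module to be free \cite[\S3]{Bou}, but we give a direct proof.

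We use one fact from integral representation theory. A free abelian group with an involution is a direct sum of copies of $\Z$ with the trivial involution, $\Z$ with the involution $-1$, and $\Z^2$ with the involution which swaps the coordinates. This is classical in finite rank, and is proved for arbitrary rank in \cite{BCK}.

\begin{lemma}\label{lem:recognise}
Let $B\in\NR$. Suppose that $KU_0(B)$ is free, that $KU_1(B)=KO_7(B)=0$, and that $KO_4(B)$ and $KO_6(B)$ are torsion-free. Then $B$ is $KK$-equivalent to $P(Y)$ for some involutive set $Y$. If $KO_6(B)=0$, then every point of $Y$ is fixed. If $KO_1(B)=0$, then no point of $Y$ is fixed.
\end{lemma}

\begin{proof}
We omit $B$ from the notation and read degrees modulo $8$. By \eqref{eq:eta}, the kernel of $c$ is the image of $\eta$, so it is killed by $2$. Hence $c$ is injective on $KO_4$ and on $KO_6$.

We first claim that
\begin{equation}\label{eq:fixed}
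c(KO_n)=\{x\in KU_n:\psi x=x\}\qquad\text{for } n=0 \text{ and } n=6.
\end{equation}
One inclusion follows from $\psi c=c$. For the other, suppose that $\psi x=x$. Then
\[
c(r\beta^{-1}x)=(1+\psi)\beta^{-1}x=\beta^{-1}(1-\psi)x=0.
\]
Since $c$ is injective on $KO_{n-2}$, we get $r\beta^{-1}x=0$. So $x\in c(KO_n)$ by \eqref{eq:eta}, as claimed.

Next suppose that $x\in KU_0$ satisfies $\psi x=-x$. Then $\beta^{-1}x\in KU_6$ is fixed by $\psi$, so by \eqref{eq:fixed} it equals $c(w)$ for some $w\in KO_6$. Since $KO_7=0$, the sequence \eqref{eq:eta} shows that $w=r(z)$ for some $z\in KU_6$. Therefore
\[
x=\beta(1+\psi)z=(1-\psi)\beta z.
\]
The generator of a direct summand $\Z$ on which $\psi=-1$ does not belong to $(1-\psi)KU_0$. So $KU_0$ has no such summand. By the fact quoted above, $KU_0$ has a basis $Y$ which is permuted by $\psi$. This basis is countable because $B$ is separable.

By \eqref{eq:fixed}, each fixed point of $Y$ is the image under $c$ of an element of $KO_0$. Lemma~\ref{lem:free} therefore gives a class in $KK(P(Y),B)$ which induces the identification $\Z[Y]=KU_0$. Both algebras have $KU_1=0$, so this class is a $KK$-equivalence by Lemma~\ref{lem:detect}.

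The last two assertions follow from \eqref{eq:table}. Indeed, a two-point orbit contributes $\Z$ to $KO_6(P(Y))$, and a fixed point contributes $\Z_2$ to $KO_1(P(Y))$.
\end{proof}

\begin{proposition}\label{prop:present}
Let $A\in\NR$, and suppose that $KO_5(A)$ and $KO_7(A)$ are free. If $\pi\in KK(P(X),A)$ is surjective on $KO_0$ and on $KU_0$, then $\pi$ is part of a presentation $P(Y)\to P(X)\to A$.
\end{proposition}

\begin{proof}
We first show that $KU_1(A)\cong KU_7(A)$ is free. The map $\eta:KO_6(A)\to KO_7(A)$ vanishes, because $2\eta=0$ and $KO_7(A)$ is free. So \eqref{eq:eta} gives an exact sequence
\[
0\to KO_7(A)\to KU_7(A)\to KO_5(A).
\]
Subgroups and extensions of free abelian groups are free, so $KU_7(A)$ is free.

Write $P:=P(X)$, and choose an exact triangle $B\to P\xrightarrow{\pi}A$ with $B\in\NR$. We check the hypotheses of Lemma~\ref{lem:recognise}. Since $KU_1(P)=KO_7(P)=0$, we have exact sequences
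\begin{gather*}
KU_0(P)\to KU_0(A)\to KU_1(B)\to0,\\
KO_0(P)\to KO_0(A)\to KO_7(B)\to0.
\end{gather*}
The first map in each is surjective, so $KU_1(B)=KO_7(B)=0$. Since $KU_1(P)$, $KO_5(P)$ and $KO_7(P)$ vanish, we also have exact sequences
\begin{gather}
0\to KU_1(A)\to KU_0(B)\to KU_0(P),\notag\\
0\to KO_5(A)\to KO_4(B)\to KO_4(P),\notag\\
0\to KO_7(A)\to KO_6(B)\to KO_6(P).\label{eq:six}
\end{gather}
In each of these the two outer groups are free, and hence so is the middle one. By Lemma~\ref{lem:recognise}, we can replace $B$ by some $P(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Suppose first that $A$ is $KK$-equivalent to $C^*_\R(E,\gamma)$. Proposition~\ref{prop:graph} gives exact sequences
\[
KO_n(P(E^0))\to KO_n(A)\to KO_{n-1}(P(E^0_\reg)).
\]
For $n=5$ and $n=7$, the first group is zero and the third is free, so $KO_n(A)$ is free. If $\gamma$ fixes no vertex, then by \eqref{eq:table} the same argument applies to every odd $n$. If $\gamma$ is trivial, then both outer groups vanish for $n=6$ and $n=7$. This proves necessity in all three parts.

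For sufficiency, we find a presentation of the appropriate kind in each case.

(1) The groups $KO_0(A)$ and $KU_0(A)$ are countable. By Lemma~\ref{lem:free}, there are an involutive set $X$ and a class $\pi\in KK(P(X),A)$ which is surjective on both. Proposition~\ref{prop:present} gives a presentation $P(Y)\to P(X)\to A$.

(2) Choose $X$ with the trivial involution, and $\pi$ surjective on $KO_0$. Since $KO_6(A)=0$, the map $c:KO_0(A)\to KU_0(A)$ is surjective. So $\pi$ is surjective on $KU_0$ as well, and Proposition~\ref{prop:present} applies. Both outer groups in \eqref{eq:six} vanish, so $KO_6(P(Y))=0$. Hence the involution on $Y$ is trivial.

(3) Choose $X$ without fixed points, and $\pi$ surjective on $KU_0$. For even $n$ the map $\eta:KO_n(A)\to KO_{n+1}(A)$ vanishes, so $r:KU_n(A)\to KO_n(A)$ is surjective. By Bott periodicity and the naturality of $r$, it follows that $\pi$ is surjective on $KO_n$ for every even $n$. In particular, Proposition~\ref{prop:present} applies. The exact sequence
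\[
KO_2(P(X))\to KO_2(A)\to KO_1(P(Y))\to KO_1(P(X))=0
\]
then gives $KO_1(P(Y))=0$. Hence $Y$ has no fixed points.

We now make the matrix square. In case (1), let $W$ be an involutive set with infinitely many fixed points and infinitely many two-point orbits. In case (2) we use only the fixed points, and in case (3) only the two-point orbits. Then $Y\sqcup W$ and $X\sqcup W$ are isomorphic involutive sets, and $\partial\oplus1_{\Z[W]}$ also presents $A$. After identifying the two sets, we apply Proposition~\ref{prop:build}. The graph it produces is row-finite and strongly connected, and its involution is of the required kind.

The final assertion follows from (CL). A $KK$-equivalence induces an isomorphism of united $K$-theory, and stably isomorphic algebras are $KK$-equivalent.
\end{proof}

\begin{example}
We have $KO_n(S^i\R)=KO_{n+i}(\R)$, which has torsion precisely when $n+i\equiv1$ or $2\pmod 8$. So part (1) of the theorem excludes exactly $i\equiv2,3,4,5$, and we recover the result of \cite{BBG} mentioned in the introduction. The cases $i=2,3$ fail only in degree $7$, and the cases $i=4,5$ fail only in degree $5$. Thus neither of our two conditions can be dropped.
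\end{example}

Tensoring with the quaternions $\mathbb{H}$ shifts the real $K$-groups by four degrees \cite{Sch}. Parts (1) and (3) of the theorem therefore give:

\begin{corollary}
Let $A$ be a real Kirchberg algebra. Then $A$ and $\mathbb{H}\otimes A$ are both stably isomorphic to algebras of graphs with involution if and only if $A$ is stably isomorphic to some $C^*_\R(E,\gamma)$ in which $\gamma$ fixes no vertex.
\end{corollary}

\section{A characterisation for unital algebras}\label{sec:unital}

A graph algebra is unital exactly when the graph has finitely many vertices. So we can no longer make the matrix square by adding an infinite identity block, and two numerical obstructions appear.

\begin{theorem}\label{thm:unital}
A unital real Kirchberg algebra $A$ is isomorphic to some $C^*_\R(E,\gamma)$ if and only if
\begin{enumerate}
\item $KO_5(A)$ and $KO_7(A)$ are free,
\item $KU_*(A)$ is finitely generated, and
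\item $\chi_0(A)\geq\chi_2(A)\geq0$.
\end{enumerate}
The graph can then be chosen strongly connected. It can be chosen finite if and only if $\chi_0(A)=\chi_2(A)=0$.
\end{theorem}

Condition (2) implies that each $KO_n(A)$ is finitely generated, so that (3) makes sense. To see this, filter $KO_*(A)$ by the subgroups $\eta^jKO_*(A)$. The filtration is finite because $\eta^3=0$. Each successive quotient is an image of $KO_*(A)/\eta KO_*(A)$, which embeds in $KU_*(A)$ by \eqref{eq:eta}.

For a finite involutive set $X$, let $f(X)$ be the number of fixed points and $g(X)$ the number of two-point orbits.

\begin{lemma}\label{lem:euler}
If $P(Y)\to P(X)\to A$ is a presentation with $X$ and $Y$ finite, then
\[
\chi_2(A)=g(X)-g(Y)\quad\text{and}\quad \chi_0(A)-\chi_2(A)=f(X)-f(Y).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:table}, the odd $KO$-groups of $P(X)$ and $P(Y)$ are finite. So for $n=0$ and $n=2$, the sequence
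\[
0\to KO_{n+1}(A)\to KO_n(P(Y))\to KO_n(P(X))\to KO_n(A)\to0
\]
becomes exact after tensoring with $\mathbb{Q}$. The result follows because $KO_0(P(X))$ has rank $f(X)+g(X)$ and $KO_2(P(X))$ has rank $g(X)$, and similarly for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unital}]
Suppose that $A\cong C^*_\R(E,\gamma)$. Then (1) holds by Theorem~\ref{thm:stable}. Since $A$ is unital, $E^0$ is finite, and (2) follows from Proposition~\ref{prop:graph}. Lemma~\ref{lem:euler} gives
\[
\chi_2(A)=g(E^0\setminus E^0_\reg),\qquad \chi_0(A)-\chi_2(A)=f(E^0\setminus E^0_\reg),
\]
and (3) follows. The graph has no sinks, because a sink would give a minimal projection in the purely infinite simple algebra $C^*(E)$. So if $E$ is finite, then every vertex is regular and both numbers vanish.

Conversely, suppose that (1), (2) and (3) hold. Since $KO_0(A)$ and $KU_0(A)$ are finitely generated, we can choose a finite $X$ and a class $\pi\in KK(P(X),A)$ which is surjective on both. By Lemma~\ref{lem:free}, we may include in $X$ a fixed point $x_0$ with $\pi(x_0)=[1_A]$. Proposition~\ref{prop:present} gives a presentation $\partial:\Z[Y]\to\Z[X]$ of $A$. The kernel $KU_1(A)$ and the image of $\partial$ are finitely generated, so $Y$ is finite.

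By (3) and Lemma~\ref{lem:euler}, we have $f(Y)\leq f(X)$ and $g(Y)\leq g(X)$. We can therefore identify $Y$ with an invariant subset of $X$. Proposition~\ref{prop:build} now gives a strongly connected graph with finitely many vertices, and a $KK$-equivalence from the real Kirchberg algebra $C^*_\R(E,\gamma)$ to $A$ which takes $[1]$ to $[1_A]$. By (CL), the two algebras are isomorphic.

If $\chi_0(A)=\chi_2(A)=0$, then $Y=X$. Every vertex is then regular, and so $E$ is finite.
\end{proof}

\begin{corollary}
Let $A$ be a unital real Kirchberg algebra such that $K_0(A_\C)$ is finite and $K_1(A_\C)=0$. Then $A$ is the algebra of a finite graph with involution if and only if $KO_5(A)=KO_7(A)=0$. This always holds when $K_0(A_\C)$ has odd order.
\end{corollary}

\begin{proof}
The filtration by the subgroups $\eta^jKO_*(A)$ shows that every $KO_n(A)$ is finite. So the first assertion is a special case of Theorem~\ref{thm:unital}.

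Suppose that $K_0(A_\C)$ has odd order. In each degree, $\eta KO_*(A)/\eta^2KO_*(A)$ then has odd order and is killed by $2$, so it vanishes. Hence $\eta KO_*(A)=\eta^2KO_*(A)=\eta^3KO_*(A)=0$. Thus $c$ is injective, and the odd $KO$-groups are zero.
\end{proof}

The next example shows that neither inequality in Theorem~\ref{thm:unital} is implied by the other conditions.

\begin{example}\label{ex:unital}
Let $\partial$ be any equivariant map between finite-rank groups $\Z[Y]$ and $\Z[X]$. The proof of Theorem~\ref{thm:stable}(1) gives a real Kirchberg algebra $C^*_\R(E,\gamma)$ which is presented by $\partial$, and in which $\gamma$ fixes some vertex $v$. The full corner $A:=p_vC^*_\R(E,\gamma)p_v$ is a unital real Kirchberg algebra, and it is also presented by $\partial$.

First let $Y=\{y\}$ and $X=\{x,\gamma x\}$, with $\partial y=x+\gamma x$. Then $K_0(A_\C)=\Z$ and $K_1(A_\C)=0$, so $A_\C$ is stably isomorphic to $\mathcal{O}_\infty$. But $\chi_0(A)=0$ and $\chi_2(A)=1$.

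Next let $Y$ be one two-point orbit, let $X$ consist of two fixed points, and take $\partial=0$. Then $K_0(A_\C)=K_1(A_\C)=\Z^2$, so $A_\C$ is a Cuntz--Krieger algebra \cite{Ro}. But $\chi_0(A)=1$ and $\chi_2(A)=-1$.

In both cases $A$ is stably isomorphic to the algebra of a graph with involution, but is not isomorphic to one.
\end{example}

\section{Uniqueness of presentations}\label{sec:unique}

Over the complex numbers, the kernel and cokernel of $\partial_E$ determine a purely infinite simple graph algebra up to stable isomorphism. Our last result is the real counterpart. It replaces a comparison of united $K$-theory by a comparison of two equivariant integer matrices.

We call equivariant maps $\partial$ and $\partial'$ \emph{equivalent} if there are equivariant isomorphisms $\rho$ and $\sigma$ with $\rho\partial'=\partial\sigma$.

\begin{theorem}
Let $(E,\gamma)$ and $(F,\gamma')$ be graphs with involution. Then $C^*_\R(E,\gamma)$ and $C^*_\R(F,\gamma')$ are $KK$-equivalent if and only if
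\[
\partial_E\oplus1_{\Z[F^0]}\quad\text{and}\quad 1_{\Z[E^0]}\oplus\partial_F
\]
are equivalent. If $C^*(E)$ and $C^*(F)$ are simple and purely infinite, then this happens if and only if the two real algebras are stably isomorphic.
\end{theorem}

\begin{proof}
The two displayed maps present the two algebras. So if they are equivalent, then the algebras are $KK$-equivalent by Lemma~\ref{lem:quasi}.

For the converse, we imitate the proof of Schanuel's lemma. Use a $KK$-equivalence to regard $\partial_E$ and $\partial_F$ as presentations of one algebra $A$, with maps $\pi_E:P(E^0)\to A$ and $\pi_F:P(F^0)\to A$. Since $\pi_E$ is surjective on $KO_0$ and $KU_0$, Lemma~\ref{lem:free} gives $h\in KK(P(F^0),P(E^0))$ with $\pi_Eh=\pi_F$. Then
\[
\begin{pmatrix}\pi_E&\pi_F\end{pmatrix}
=\begin{pmatrix}\pi_E&0\end{pmatrix}\begin{pmatrix}1&h\\0&1\end{pmatrix}.
\]
So $(\pi_E\ \ \pi_F)$ and $(\pi_E\ \ 0)$ differ by an automorphism of $P(E^0)\oplus P(F^0)$. By symmetry, the same is true of $(\pi_E\ \ \pi_F)$ and $(0\ \ \pi_F)$.

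The classes $(\pi_E\ \ 0)$ and $(0\ \ \pi_F)$ are the second maps in exact triangles whose first maps are $\partial_E\oplus1$ and $1\oplus\partial_F$. Exact triangles with isomorphic second maps are isomorphic. Applying $KU_0$ to this isomorphism gives the required $\rho$ and $\sigma$.

The final assertion follows from (CL).
\end{proof}

\begin{thebibliography}{99}

\bibitem{B02} J.~L. Boersema, \emph{Real $C^*$-algebras, united $K$-theory, and the K\"unneth formula}, $K$-Theory \textbf{26} (2002), 345--402.

\bibitem{B04} J.~L. Boersema, \emph{Real $C^*$-algebras, united $KK$-theory, and the universal coefficient theorem}, $K$-Theory \textbf{33} (2004), 107--149.

\bibitem{B06} J.~L. Boersema, \emph{The range of united $K$-theory}, J. Funct. Anal. \textbf{235} (2006), 701--718.

\bibitem{B14} J.~L. Boersema, \emph{The $K$-theory of real graph $C^*$-algebras}, Rocky Mountain J. Math. \textbf{44} (2014), 397--417.

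\bibitem{B17} J.~L. Boersema, \emph{The real $C^*$-algebra of a graph with involution}, M\"unster J. Math. \textbf{10} (2017), 485--521.

\bibitem{BBG} J.~L. Boersema, S.~L. Browne and E. Gillaspy, \emph{The stable exotic Cuntz algebras are higher-rank graph algebras}, arXiv:2301.02233.

\bibitem{BG} J.~L. Boersema and E. Gillaspy, \emph{$K$-theory for real $k$-graph $C^*$-algebras}, Ann. $K$-Theory \textbf{7} (2022), 395--440.

\bibitem{BRS} J.~L. Boersema, E. Ruiz and P.~J. Stacey, \emph{The classification of real purely infinite simple $C^*$-algebras}, Doc. Math. \textbf{16} (2011), 619--655.

\bibitem{Bou} A.~K. Bousfield, \emph{A classification of $K$-local spectra}, J. Pure Appl. Algebra \textbf{66} (1990), 121--163.

\bibitem{BCK} M.~C.~R. Butler, J.~M. Campbell and L.~G. Kov\'acs, \emph{On infinite rank integral representations of groups and orders of finite lattice type}, Arch. Math. \textbf{83} (2004), 297--308.

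\bibitem{DT} D. Drinen and M. Tomforde, \emph{The $C^*$-algebras of arbitrary graphs}, Rocky Mountain J. Math. \textbf{35} (2005), 105--135.

\bibitem{EKTW} S. Eilers, T. Katsura, M. Tomforde and J. West, \emph{The ranges of $K$-theoretic invariants for nonsimple graph algebras}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3811--3847.

\bibitem{Kas} G.~G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Math. USSR-Izv. \textbf{16} (1981), 513--572.

\bibitem{Kat} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45} (2006), 209--259.

\bibitem{Ro} M. R{\o}rdam, \emph{Classification of Cuntz--Krieger algebras}, $K$-Theory \textbf{9} (1995), 31--58.

\bibitem{Sch} H. Schr\"oder, \emph{$K$-theory for real $C^*$-algebras and applications}, Pitman Research Notes in Mathematics 290, Longman, 1993.

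\bibitem{Sp} J. Spielberg, \emph{Non-cyclotomic presentations of modules and prime-order automorphisms of Kirchberg algebras}, J. Reine Angew. Math. \textbf{613} (2007), 211--230.

\bibitem{Sz} W. Szyma\'nski, \emph{The range of $K$-invariants for $C^*$-algebras of infinite graphs}, Indiana Univ. Math. J. \textbf{51} (2002), 239--249.

\end{thebibliography}

\end{document}
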